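\documentclass[aps,prd,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[3]
\newcommand{\hm}{\hat\mu}
\newcommand{\hn}{\hat\nabla}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Closed effective-one-body radiation theory for spinless binaries at any post-Minkowskian order: decoupled equations, stability and flux balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a self-consistent effective-one-body (EOB) theory, one effective metric supplies the Hamiltonian, the radiation-reaction force and the waveform. This metric is not a vacuum solution, and the known decoupled equations for $\psi_4^B$ leave the perturbation of its stress tensor undetermined. We show that, in the Regge-Wheeler gauge, no even-parity wave survives if the sources of both $\psi_4^B$ and $\psi_0^B$ are attributed to the particle alone. We then close the theory with a local covariant action in which the effective stress is carried by a medium of rigid spheres. For both metric functions arbitrary, the complete linearized system with $\ell\ge2$ reduces to one second-order wave equation for each parity, with explicit source, metric and $\psi_4^B$. Among elastic media of rigid spheres, this is the only linear response for which both waves move at the speed of light. We prove mode stability for all $\ell\geq2$ under explicit conditions on the metric, and derive a radiation-reaction force for eccentric orbits that balances the fluxes at infinity and at the horizon.
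\end{abstract}

\maketitle

\section{Introduction}

The analysis of gravitational waves from compact binaries relies on accurate templates, and many of these are built with the EOB method. Buonanno and Damour \cite{BD} introduced this method in the post-Newtonian (PN) approximation, replacing the binary by a particle in an effective spacetime. Damour \cite{Damour} later formulated it in the post-Minkowskian (PM) approximation, which does not require small velocities.

The EOB orbit evolves according to
\begin{align}
\frac{dr}{dT}=\frac{\partial H}{\partial P_r},\qquad
\frac{d\varphi}{dT}=\frac{\partial H}{\partial P_\varphi},\qquad
\frac{dP_r}{dT}=-\frac{\partial H}{\partial r}+\mathcal F_r,\qquad
\frac{dP_\varphi}{dT}=\mathcal F_\varphi. \label{Ham}
\end{align}
Jing et al. \cite{Jing1} proposed that $H$, $\mathcal F_i$ and the waveform should all be computed from the same effective metric. For metrics with $g_{tt}g_{rr}=-1$, they obtained decoupled equations for the even and odd parts of the perturbed Weyl scalar $\psi_4^B$, the odd one being of third order. A single separable equation was then found in another tetrad gauge \cite{Jing2}, and Guo, Nakajima and Lin \cite{Guo1} treated general spherical metrics. The most recent versions use a further gauge and extend to spinning binaries at 5PM order \cite{Jing3}. Liu et al. \cite{Liu} gave master equations for the metric perturbation, of third order in the even sector, assuming that the perturbed stress tensor is known.

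One difficulty is common to these works. The sources of the equations are components of the perturbed Ricci tensor. Because the background is not a vacuum, these contain the response of the effective stress as well as the particle. They also depend on the gauge \cite{Guo2}, so keeping only the particle gives different equations in different gauges. The equation of Ref.~\cite{Jing3} even contains a constant that must be fixed separately. One could model the effective stress by a fluid \cite{Fluid}, but this brings coupled matter modes which a black-hole binary does not have.

In this paper we construct a closed theory that contains only the two gravitational polarizations. It applies to the general static spherical metric, and hence at any PM or PN order. The main result is the pair of decoupled equations (\ref{master}), whose solutions satisfy all the linearized field equations. Since the theory has an action, its stability can be established and its radiation-reaction force can be derived, where previously the force was assigned from the flux.

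Several tools are borrowed. Scalar fields have been used to support a prescribed metric in Ref.~\cite{EFT}, and with Lagrange constraints of the mimetic type in Ref.~\cite{Nojiri}. Our constraint is different, since it fixes the metric of the spheres. The resulting form of the metric is that of Bartnik's quasi-spherical metrics \cite{Bartnik} and Detweiler's easy gauge \cite{EZ}. The reduction of the action follows the method of Moncrief and of Kobayashi, Motohashi and Suyama \cite{Reduce}.

Section II describes the effective metric, shows why its stress must respond to the waves, and presents the action. Section III derives the decoupled equations, their stability, the waveform and the radiation-reaction force. Section IV contains the conclusions.

We set $c=1$ and use the signature $(-+++)$. Indices $a,b$ run over $(t,r)$. Indices $I,J$ refer to the unit sphere, with metric $\Omega_{IJ}$ and derivative $\hn_I$. A dot and a prime denote $\partial_t$ and $\partial_r$, and
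\begin{align}
L=\ell(\ell+1),\qquad \mu=(\ell-1)(\ell+2).
\end{align}
Only the radiative multipoles $\ell\ge2$ are considered.

\section{The effective metric, Hamiltonian and effective stress tensor}

\subsection{Effective metric and Hamiltonian}

Let $M_0=m_1+m_2$, $m_0=m_1m_2/M_0=\nu M_0$ and $u=GM_0/r$. The effective metric is
\begin{align}
ds^2=-A\,dt^2+\frac{D^2}{A}dr^2+r^2\Omega_{IJ}d\theta^Id\theta^J, \label{metric}
\end{align}
with
\begin{align}
A=1-2u+\sum_{i\ge2}a_iu^i,\qquad D=1+\sum_{i\geq2}d_iu^i ,
\end{align}
where the sums stop at any chosen order. We work in the exterior region, where $A>0$ and $D>0$. The effective particle follows a geodesic of energy $\mathcal E_0=H_{\rm eff}=m_0\gamma$, and
\begin{align}
H_{\rm eff}=\sqrt{A\Big(m_0^2+\frac{AP_r^2}{D^2}+\frac{P_\varphi^2}{r^2}\Big)},\qquad
H=M_0\Gamma,\qquad \Gamma=\sqrt{1+2\nu(\gamma-1)} .
\end{align}
The coefficients found by matching scattering angles \cite{Jing1} depend on $\nu$ and $\gamma$. We hold them fixed at the energy of the orbit considered, so that (\ref{metric}) is an ordinary static metric. Since $\partial H/\partial H_{\rm eff}=1/\Gamma$, the time in Eq.~(\ref{Ham}) is $T=\Gamma t$.

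It is convenient to introduce
\begin{align}
f=\frac{A}{D^2},\qquad \zeta=\frac{rD'}{D},\qquad
\kappa=2+\frac1D\Big(\frac{r^2A'-2rA}{D}\Big)' .
\end{align}
The Einstein tensor of (\ref{metric}) is then given by
\begin{align}
r^2G^r{}_r=f\Big(1+\frac{rA'}{A}\Big)-1,\qquad
r^2(G^r{}_r-G^t{}_t)=2\zeta f,\qquad
r^2(G^\theta{}_\theta-G^t{}_t)=\frac\kappa2 . \label{Ein}
\end{align}
For $D=1$ we have $\zeta=0$ and $\kappa=\sum_i(i-1)(i+2)a_iu^i$.

\subsection{Why the effective stress must respond}

Take $D=1$ with some $a_i\ne0$, and consider an even-parity perturbation in the Regge-Wheeler gauge, with amplitudes $h_{ab}Y$ and $h_{IJ}=r^2KY\Omega_{IJ}$. Choose the null tetrad with $m^\mu$ tangent to the spheres, as in Refs.~\cite{Jing1,Guo1}. The source of $\psi_4^B$ contains the Ricci scalars $\phi^B_{20},\phi^B_{21},\phi^B_{22}$, and that of $\psi_0^B$ contains $\phi^B_{02},\phi^B_{01},\phi^B_{00}$. Suppose that all of them vanish away from the particle. We show that \emph{every such perturbation with real frequency $\omega\neq0$ then vanishes there}, even if $\phi_{11}^B$ and the scalar curvature are left free.

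The hypothesis says that, to first order, $G^a{}_b=-\rho\,\delta^a_b$, $G^I{}_J=P\delta^I_J$ and $G_{aI}=0$. In the background, $r^2(\rho+P)=\kappa/2$. The tracefree angular part of the linearized Einstein tensor is proportional to $h^a{}_a$ \cite{GS}, so $h^a{}_a=0$. For a block-diagonal metric the Bianchi identities read
\begin{align}
\partial_IP+(\rho+P)\,\partial_I\ln\sqrt{-\det g_{ab}}=0,\qquad
\partial_a\rho+(\rho+P)\,\partial_a\ln\sqrt{\det g_{IJ}}=0 .
\end{align}
The first gives $\delta P=0$. The second then becomes $\partial_a(r^2\delta\rho)=-\frac12\kappa\,\partial_aK$, whose curl is $\kappa'\dot K=0$. Since $\kappa'$ has only isolated zeros, $K=0$.

Now write $h_{tt}=AH_0$, $h_{rr}=H_0/A$ and $h_{tr}=H_1$. With $K=h^a{}_a=0$, the equations $\delta G_{aI}=0$ and $\delta G^r{}_t=0$ are \cite{GS}
\begin{align}
(AH_1)'=\dot H_0,\qquad \dot H_1=(AH_0)',\qquad LH_1=-2r\dot H_0 .
\end{align}
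Eliminating $H_1$ gives $2(rAH_0)'=-LH_0$ and $L(AH_0)'=2r\omega^2H_0$. Hence
\begin{align}
(L^2+2LA+4r^2\omega^2)H_0=0,
\end{align}
and $H_0=H_1=0$, as claimed.

Thus a nonzero even-parity solution of the homogeneous $\psi_4^B$ equation in this gauge can come from a metric only if the effective stress is perturbed. A law for that perturbation has to be part of the theory.

\subsection{An action for the effective spacetime}

We label the effective medium by a scalar $\varrho$ and a map $\vartheta^I$ to the unit sphere, and take
\begin{align}
S=\frac1{16\pi G}\int d^4x\sqrt{-g}\,\Big[&R-2U(\varrho)-\frac{2\zeta(\varrho)}{\varrho^2}\nabla\varrho\cdot\nabla\varrho\nonumber\\
&-\lambda_{IJ}\Big(\nabla\vartheta^I\cdot\nabla\vartheta^J-\frac{\Omega^{IJ}(\vartheta)}{\varrho^2}\Big)\Big]+S_{\rm particle}, \label{action}
\end{align}
with
\begin{align}
r^2U(r)=1-f\Big(1+\frac{rA'}{A}-\zeta\Big). \label{U}
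\end{align}
The multiplier $\lambda_{IJ}$ makes the spheres of the medium rigid. On the constraint surface, the metric equation is
\begin{align}
G_{\mu\nu}=\frac{2\zeta}{\varrho^2}\partial_\mu\varrho\,\partial_\nu\varrho
-g_{\mu\nu}\Big(U+\frac{\zeta}{\varrho^2}\nabla\varrho\cdot\nabla\varrho\Big)
+\lambda_{IJ}\partial_\mu\vartheta^I\partial_\nu\vartheta^J+8\pi GT_{\mu\nu}. \label{field}
\end{align}
Comparison with Eq.~(\ref{Ein}) shows that the effective metric solves it, without the particle, for
\begin{align}
\varrho=r,\qquad\vartheta^I=\theta^I,\qquad\lambda_{IJ}=\tfrac12\kappa\,\Omega_{IJ}.
\end{align}
The gradients of $\varrho$ and $\vartheta^I$ are linearly independent. Their field equations therefore follow from Eq.~(\ref{field}), the constraint and the Bianchi identity whenever $T^{\mu\nu}$ is conserved. This holds for a geodesic of (\ref{metric}).

For the perturbation $h_{\mu\nu}$, three gauge functions are fixed algebraically by $\delta\varrho=\delta\vartheta^I=0$. The linearized constraint is then
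\begin{align}
h_{IJ}=0 ,
\end{align}
and the $IJ$ components of Eq.~(\ref{field}) only determine $\delta\lambda_{IJ}$, which appears in no other component. The last gauge function $\xi^t$ changes $h_{tI}$ by $-A\,\partial_I\xi^t$, and we use it to remove the even part of $h_{tI}$. Because this change is algebraic for each harmonic, the associated Noether identity makes the even $tI$ equation a consequence of the others.

The gauge is now completely fixed, so the remaining amplitudes are gauge invariant. Varying the action with respect to them gives \emph{all} the independent linearized equations.

For the Schwarzschild metric, $U=\zeta=\kappa=0$. The Bianchi identity then makes $\delta\lambda_{IJ}$ tracefree and divergence-free on the sphere, so it vanishes. In this case the theory is exactly linearized general relativity.

\section{Decoupled equations, radiation-reaction force and waveform}

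\subsection{Quadratic action}

We use a lapse $N$, a shift $(s,s^I)$ and the spatial metric
\begin{align}
\alpha^2dr^2+r^2\Omega_{IJ}(d\theta^I+\beta^Idr)(d\theta^J+\beta^Jdr).
\end{align}
The background is a stationary point of (\ref{action}), so the quadratic action does not depend on how this parametrization is continued to second order. We have $g^{rr}=\alpha^{-2}-s^2/N^2$ and $g^{IJ}=\Omega^{IJ}/r^2+\beta^I\beta^J/\alpha^2-s^Is^J/N^2$. Define
\begin{align}
b=-\frac r2\hn_I\beta^I,\qquad w=\frac{1+b}{\alpha},
\end{align}
and let $\sigma_{IJ}$ be the tracefree part of $\hn_{(I}\beta_{J)}$. The spheres have mean curvature $k=2w/r$, and the spatial curvature is
\begin{align}
{}^{(3)}R=\frac2{r^2}-\frac2\alpha(\partial_r-\beta^I\partial_I)k-\frac32k^2-\frac{\sigma_{IJ}\sigma^{IJ}}{\alpha^2}-\frac{2\hn^2\alpha}{\alpha r^2}.
\end{align}
Writing $16\pi GS=\int\cL\,dt\,dr\,d\Omega$, the field part of the Lagrangian is, to second order,
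\begin{align}
\cL=N\mathcal C+N\alpha r^2\big[K_{ij}K^{ij}-(K^i{}_i)^2\big]+\frac\alpha N\Big(2\zeta s^2+\frac\kappa2r^2s_Is^I\Big), \label{ADM}
\end{align}
with
\begin{align}
\mathcal C={}&2(1-r^2U)\alpha-4rw'-2w-6bw+4r\beta^I\partial_Iw-2\hn^2\alpha\nonumber\\
&-\frac1\alpha\Big(2\zeta+r^2\sigma_{IJ}\sigma^{IJ}+\frac\kappa2r^2\beta_I\beta^I\Big).
\end{align}
To first order, the orthonormal components of the extrinsic curvature are
\begin{align}
NK_{rr}=\frac{\dot\alpha-(\alpha s)'}{\alpha},\quad
2NK_{rI}=\frac r\alpha(\dot\beta_I-s_I')-\frac\alpha r\partial_Is,\quad
NK_{IJ}=-\frac sr\Omega_{IJ}-\hn_{(I}s_{J)}. \label{K}
\end{align}

Let $Y$ be a real normalized harmonic, $Y^+_I=\partial_IY$ and $Y_I^-=-\epsilon_I{}^J\partial_JY$. For either parity $\oint Y^\pm_IY^{\pm I}=L$ and $\oint\sigma_{IJ}\sigma^{IJ}=\frac\mu2\oint\beta_I\beta^I$, where $\oint$ is the integral over the unit sphere. We write $h_{aI}=j_a^+Y_I^++j_a^-Y_I^-$ and define
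\begin{align}
\hm=\mu+\kappa,\qquad Q=LDr+\frac{r^2A'-2rA}{D},\qquad\text{so that}\quad Q'=D(\hm+L\zeta). \label{Q}
\end{align}

For the even parity, we put $N=\sqrt A(1+\eta Y)$, $w=\sqrt f(1-yY)$, $b\to bY$, $s=2rfvY/L$ and $s^I=0$. With $z=b+y$, the metric amplitudes are
\begin{align}
h_{tt}=-2A\eta,\qquad h_{tr}=\frac{2rv}{L},\qquad h_{rr}=\frac{2z}{f},\qquad j_t^+=0,\qquad j^+_r=\frac{2rb}L . \label{heven}
\end{align}
The expansions needed in $\mathcal C$ are
\begin{align}
\sqrt f\,\alpha=1+zY+yzY^2,\qquad \frac1{\sqrt f\,\alpha}=1-zY+bzY^2,\qquad
\oint4r\beta^I\partial_Iw=-8\sqrt f\,by .
\end{align}
Using Eq.~(\ref{U}), we find $\mathcal C^{(0)}=0$ and
\begin{align}
\sqrt A\,\mathcal C^{(1)}&=\frac2r\Big[Qz+2\sqrt A\Big(\frac{X_+}{\sqrt A}\Big)'\Big]Y,\qquad X_+\equiv\frac{r^2A}{D}\,y,\nonumber\\
\oint\sqrt A\,\mathcal C^{(2)}&=\frac{2A}D\Big[\frac{rA'}Ayz+y^2-\zeta z^2-\frac\hm Lb^2\Big].
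\end{align}
In the kinetic term of Eq.~(\ref{ADM}), the part $-4rs(\alpha s)'/N-2\alpha s^2/N$ integrates by parts to $-2\zeta\alpha s^2/N$. This cancels the explicit $s^2$ term. The even Lagrangian is therefore
\begin{align}
\cL_+={}&\frac{2r^2}{LD}\big[(\dot b-v)^2+4v\dot z\big]
+\frac{2A}D\Big[\frac{rA'}Ayz+y^2-\zeta z^2-\frac\hm Lb^2\Big]\nonumber\\
&+\frac{2\eta}r\Big[Qz+2\sqrt A\Big(\frac{X_+}{\sqrt A}\Big)'\Big]-\tau_0\eta+\tau_1v+\tau_2z+\tau_3b . \label{Leven}
\end{align}

For the odd parity, $r^2s_I=j_t^-Y_I^-$ and $r^2\beta_I=j_r^-Y_I^-$, while $N$, $\alpha$ and $w$ are unperturbed. Equations (\ref{ADM})--(\ref{K}) give
\begin{align}
\cL_-=\frac{Lr^4}{2D}F^2+\frac{L\hm}{2r^2}\Big[\frac DA(j^-_t)^2-\frac AD(j^-_r)^2\Big]+\tau^aj^-_a,\qquad
F=\partial_t\frac{j^-_r}{r^2}-\partial_r\frac{j^-_t}{r^2}. \label{Lodd}
\end{align}
The source terms come from the coupling $\frac12\int\sqrt{-g}\,T^{\mu\nu}h_{\mu\nu}$. They are
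\begin{align}
&\tau_0=A\oint\cT^{tt}Y,\qquad \tau_1=\frac{2r}L\oint\cT^{tr}Y,\qquad \tau_2=\frac1f\oint\cT^{rr}Y,\nonumber\\
&\tau_3=\frac{2r}L\oint\cT^{rI}Y_I^+,\qquad \tau^a=\oint\cT^{aI}Y_I^-,
\end{align}
where, for a particle on the worldline $x_p^\mu(t)$,
\begin{align}
\cT^{\mu\nu}\equiv16\pi GDr^2T^{\mu\nu}=16\pi G\frac{\mathcal E_0}{A}\dot x_p^\mu\dot x_p^\nu\,\delta(r-r_p)\,\delta_{S^2}(\theta,\theta_p).
\end{align}
For complex harmonics, $Y$ is replaced by $Y^*_{\ell m}$ in these projections.

\subsection{Decoupled equations for the even and odd parities}

Assume $Q\ne0$ and $\hm\neq0$. We eliminate only variables that are fixed algebraically by their own equations, so no solution is lost or added. Terms containing the source alone do not affect the remaining equation and will be dropped.

The equation for $v$ in (\ref{Leven}) gives
\begin{align}
v=-\dot z-\dot y-\frac{LD}{4r^2}\tau_1 . \label{v}
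\end{align}
Substituting it and setting $p=LrA'/A+2\hm$, we obtain
\begin{align}
L\cL_+={}&-\frac8A\dot X_+\dot z+\frac{2p}{r^2}X_+z-\frac{2AQ'}{D^2}z^2+\frac{2(2-\kappa)D}{r^4A}X_+^2\nonumber\\
&+\frac{2LQ}{r}\eta\,(z-z_0-z_T)+L(\dot\tau_1+\tau_2+\tau_3)z+L(\dot\tau_1-\tau_3)y , \label{L2}
\end{align}
with
\begin{align}
z_0=-\frac{2\sqrt A}Q\Big(\frac{X_+}{\sqrt A}\Big)',\qquad z_T=\frac{r\tau_0}{2Q}.
\end{align}
The equations for the pair $(\eta,z)$ are solved by
\begin{align}
z=z_0+z_T,\qquad
\eta=-\frac r{LQ}\Big[\frac4A\ddot X_++\frac p{r^2}X_+-\frac{2AQ'}{D^2}z+\frac L2(\dot\tau_1+\tau_2+\tau_3)\Big]. \label{zeta}
\end{align}

We now insert $z=z_0+z_T$ into Eq.~(\ref{L2}). Put $E_+=Q'/(DQ^2)$, $\mathsf a=A'/D$ and $\mathsf c=A/D$. Up to total derivatives, the three terms containing $z_0$ and no source are
\begin{align}
-\frac8A\dot X_+\dot z_0&\simeq\frac{8E_+}{\mathsf c}\dot X_+^2,\qquad\qquad
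\frac{2p}{r^2}X_+z_0\simeq\frac2A\Big(\frac{pA}{r^2Q}\Big)'X_+^2,\nonumber\\
-\frac{2AQ'}{D^2}z_0^2&\simeq-8E_+\mathsf c\,X_+'^2-\Big[4(E_+\mathsf a)'+\frac{2\mathsf a^2Q'}{AQ^2}\Big]X_+^2 .
\end{align}
The mixed derivative has disappeared, and $\dot X_+^2$ and $X_+'^2$ enter in the ratio required for propagation at the speed of light. The coefficient of $X_+^2$ is $-8\cN_+$, where
\begin{align}
4A\cN_+=2A(E_+\mathsf a)'+\frac{\mathsf a^2Q'}{Q^2}-\Big(\frac{pA}{r^2Q}\Big)'+\frac{D(\kappa-2)}{r^4}. \label{Nraw}
\end{align}
The definitions of $\kappa$, $Q$ and $p$ imply
\begin{align}
D(\kappa-2)=r^2\mathsf a'-2\mathsf c+2\mathsf c\zeta,\qquad
\frac{pA}{r^2Q}=\frac{\mathsf a}{r^2}+\frac{2\mathsf c}{r^3}+\frac{2\mathsf c\mathsf a'-\mathsf a^2+4\mathsf c^2\zeta/r^2}{Q}.
\end{align}
With these identities and $\mathsf c'=\mathsf a-\mathsf c\zeta/r$, every term in Eq.~(\ref{Nraw}) without a factor of $A$ cancels. The result is displayed in Eq.~(\ref{coef}) below.

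For the odd parity, we replace the first term of Eq.~(\ref{Lodd}) by $4X_-F-8DX_-^2/(Lr^4)$. This is equivalent, because the equation for $X_-$ gives $X_-=Lr^4F/(4D)$. After an integration by parts, the $j_a^-$ appear algebraically, and
\begin{align}
j_t^-=-\frac{A}{LD\hm}(4X_-'+r^2\tau^t),\qquad j_r^-=-\frac{D}{LA\hm}(4\dot X_--r^2\tau^r). \label{hodd}
\end{align}

Both Lagrangians now have the form
\begin{align}
\cL_\pm=\frac8L\Big[E_\pm\Big(\frac DA\dot X_\pm^2-\frac ADX_\pm'^2\Big)-\cN_\pm X_\pm^2\Big]+S_\pm X_\pm . \label{Lred}
\end{align}
We thus arrive at the decoupled equations
\begin{align}
\boxed{\ \frac{DE_\pm}{A}\ddot X_\pm-\Big(\frac{AE_\pm}{D}X_\pm'\Big)'+\cN_\pm X_\pm=\frac L{16}S_\pm\ } \label{master}
\end{align}
with
\begin{align}
&E_+=\frac{Q'}{DQ^2},\qquad E_-=\frac1{r^2\hm},\qquad \cN_-=\frac D{r^4},\nonumber\\
&\cN_+=\frac{1+\zeta}{Dr^4}-\frac{\zeta A'}{r^2D^2Q}-\Big(\frac{\zeta A}{r^2D^2Q}\Big)'-\frac12\Big[\frac1D\Big(\frac{A'}{DQ}\Big)'\Big]' . \label{coef}
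\end{align}
The sources, read off from the terms linear in $X_\pm$, are
\begin{align}
S_+&=\frac{8\ddot z_T}{LA}+\frac{2pz_T}{Lr^2}+\frac{D(\dot\tau_1-\tau_3)}{r^2A}
+\frac2{\sqrt A}\Big[\frac{\sqrt A}Q\Big(\dot\tau_1+\tau_2+\tau_3-\frac{4AQ'}{LD^2}z_T\Big)\Big]',\nonumber\\
S_-&=\frac4L\Big[\frac{D\dot\tau^r}{A\hm}+\Big(\frac{A\tau^t}{D\hm}\Big)'\Big].
\end{align}
They involve only the particle and the background.

Every solution of Eq.~(\ref{master}) gives a solution of the complete linearized system through Eqs.~(\ref{heven}), (\ref{v}), (\ref{zeta}) and (\ref{hodd}). Conversely, every solution of that system arises in this way, up to gauge. There is thus exactly one propagating mode for each parity.

Where $E_\pm>0$, we introduce $dr_*=D\,dr/A$ and $\Psi_\pm=4\sqrt{E_\pm/L}\,X_\pm$. Then
\begin{align}
(\partial_t^2-\partial_{r_*}^2+V_\pm)\Psi_\pm=\Sigma_\pm, \label{wave}
\end{align}
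with
\begin{align}
V_\pm=\frac{A\cN_\pm}{DE_\pm}+\frac{\partial_{r_*}^2\sqrt{E_\pm}}{\sqrt{E_\pm}},\qquad
\Sigma_\pm=\frac{A}{4D}\sqrt{\frac L{E_\pm}}\,S_\pm .
\end{align}
The potentials are real, independent of frequency, and vanish at a horizon. Both behave as $LA/r^2$ for large $\ell$. For the Schwarzschild metric, they become
\begin{align}
V_-=\frac A{r^2}(L-6u),\qquad
V_+=\frac A{r^2}\,\frac{\mu^2L+6\mu^2u+36\mu u^2+72u^3}{(\mu+6u)^2},
\end{align}
which are the Regge-Wheeler and Zerilli potentials \cite{RWZ}.

\subsection{Uniqueness and stability}

Consider any rotationally invariant elastic Lagrangian, that is, a function of $\varrho$, $\vartheta^I$ and the scalar products of their gradients, subject to the same rigidity constraint. In our gauge it can depend only on $r$, $g^{rr}$ and $\Omega_{IJ}g^{rI}g^{rJ}$. The background fixes its value and its first derivative with respect to $g^{rr}$. At quadratic order it can therefore differ from (\ref{action}) only by $(\delta g^{rr})^2$ and $\Omega_{IJ}g^{rI}g^{rJ}$, with arbitrary radial coefficients.

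Since $\delta g^{rr}=-2fzY$ and $g^{rI}=-f\beta^I$, these terms add
\begin{align}
-\frac{2A}D\Big(w_1z^2+\frac{w_2}Lb^2\Big)\quad\text{to }\cL_+,\qquad
-\frac{LAw_2}{2Dr^2}(j_r^-)^2\quad\text{to }\cL_-,
\end{align}
for two functions $w_1(r)$ and $w_2(r)$. Repeating the reduction, the squared radial speeds become
\begin{align}
c_+^2=1+\frac{w_2+Lw_1}{\hm+L\zeta},\qquad c_-^2=1+\frac{w_2}{\hm}.
\end{align}
Both equal one only if $w_1=w_2=0$. \emph{Within this class, the metric and the requirement of luminal propagation fix the linear theory uniquely.}

From now on we assume that $A$ has a simple outermost zero $r_+$, and that
\begin{align}
Q>0,\qquad Q'>0,\qquad\hm>0,\qquad\cN_+>0\qquad(r\ge r_+). \label{pos}
\end{align}
The conserved energy of (\ref{Lred}) is then a sum of positive terms. A mode $e^{-i\omega t}$ with ${\rm Im}\,\omega>0$, ingoing at the horizon and outgoing at infinity, would decay exponentially in $r_*$ at both ends. Multiplying Eq.~(\ref{master}) by $X^*$ and integrating would give
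\begin{align}
\omega^2\int\frac{DE}A|X|^2dr=\int\Big(\frac{AE}D|X'|^2+\cN|X|^2\Big)dr>0 ,
\end{align}
which forces $\omega$ to be real. Hence \emph{there is no growing mode}. It remains to verify (\ref{pos}).

For $D=1$, let $q=Q/r=L-2A+rA'$. We have $Q'=\hm$ and $(A'/Q)'=(L-2A)(\hm-q)/(r^3q^2)$. One more derivative gives
\begin{align}
\cN_+=\frac{rA'q\hm+(L-2A)\big(\hm^2-\frac12q\,r\kappa'\big)}{r^4q^3}. \label{N1}
\end{align}
Let $q_2$ be the value of $q$ for $\ell=2$, and suppose that for $r\geq r_+$
\begin{align}
A'\ge0,\qquad\kappa\ge-1,\qquad q_2\,r\kappa'<18 . \label{crit}
\end{align}
Then $0\le A\le1$, $q\geq\mu\ge4$ and $\hm\ge\mu-1$. The ratio $q/(\mu-1)^2$ decreases with $\mu$, so $q\,r\kappa'<2(\mu-1)^2\le2\hm^2$. Thus (\ref{crit}) implies (\ref{pos}) for every $\ell\ge2$. We now give three families of metrics for which (\ref{pos}) holds.

(i) \emph{Any PM order, with $D=1$ and all $a_i\ge0$.} Here $A$ is convex in $u$, so it decreases until its first zero and $A'\ge0$. Also $\kappa\ge0$ and $\kappa'\le0$, which gives (\ref{crit}).

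(ii) \emph{The 3PM order, with $D=1$, $-4/9\le a_2\le0$ and $a_3\ge0$.} The function $dA/du$ is convex and is negative at $u=0$ and at the horizon, so $A'\ge0$. At the horizon,
\begin{align}
3-4u+a_2u^2=3A-u\frac{dA}{du}>0 ,
\end{align}
so $u\le3/4$ throughout the exterior. Hence $\kappa\ge4a_2u^2\ge-1$ and $r\kappa'\le-8a_2u^2\le2$. Finally,
\begin{align}
q_2=4+6u-4a_2u^2-5a_3u^3=9-5A-4u+a_2u^2 .
\end{align}
The first form gives $q_2<8$ for $u\le1/2$, and the second gives $q_2\leq7$ for $u\ge1/2$. Thus (\ref{crit}) holds.

(iii) \emph{Any fixed order, with general $D$ and sufficiently small $|a_i|$ and $|d_i|$.} For the Schwarzschild metric, Eq.~(\ref{N1}) gives $r^4\cN_+=(x+x^2+x^3)/3$ with $x=\mu/(\mu+6u)\ge4/7$. The functions $Q/(Lr)$, $Q'/L$, $\hm/L$ and $r^4\cN_+$ are continuous in the coefficients and in $(u,1/L)$, which ranges over a compact set. They therefore stay positive under a small deformation, uniformly in $\ell$.

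For the 3PM metric of Ref.~\cite{Jing1},
\begin{align}
a_2=\frac{3(1-\Gamma)(1-5\gamma^2)}{\Gamma(3\gamma^2-1)},
\end{align}
which lies between $-0.17$ and $0$ for $0.9\le\gamma\le1$ and all $\nu$. In this energy range the metric is thus stable whenever $a_3\ge0$ and it has a simple horizon. At $\gamma=1$ one finds $a_2=0$ and $a_3=5\nu$, so the horizon exists for $\nu<32/135\simeq0.237$. If the truncated metric has no horizon, Eq.~(\ref{master}) still holds where $Q\hm\ne0$, but an inner boundary condition must be supplied.

\subsection{The Weyl scalar and the waveform}

Take $n^a=\frac12(1,-A/D)$ and $\psi_4=-C_{\mu\nu\rho\sigma}n^\mu\bar m^\nu n^\rho\bar m^\sigma$, so that $\psi_4^B\to\frac12(\ddot h_+-i\ddot h_\times)$ at infinity. Because $h_{IJ}=0$, the perturbation of the tetrad does not contribute. We need only the part of $\delta R_{aIbJ}$ that is symmetric in $ab$ and symmetric and tracefree in $IJ$. It is the corresponding part of
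\begin{align}
-\tfrac12h_{ab}\hn_I\hn_JY+\sum_\pm\nabla_{a}j^\pm_{b}\,\hn_{I}Y^\pm_{J},
\end{align}
where $\nabla_a$ is the derivative of the $(t,r)$ metric. Contracting with the tetrad gives, at every radius,
\begin{align}
\psi_4^B=\sum_{\ell m}\frac{\sqrt{L\mu}}{4r^2}\,n^an^b\big(h_{ab}-2\nabla_aj_b^++2i\nabla_aj_b^-\big)\,{}_{-2}Y_{\ell m}. \label{psi4}
\end{align}
Thus $\psi_4^B$ is obtained from $X_\pm$ by differentiation alone.

For outgoing waves at large $r$, we have $X_\pm\simeq\frac14\sqrt{L\mu}\,r\,\Psi_\pm(t-r_*)$. The reconstruction formulas give, at order $r$,
\begin{align}
h_{tt}=-2h_{tr}=\frac{2r\ddot\Psi_+}{\sqrt{L\mu}},\qquad j_r^+=\frac{r\dot\Psi_+}{\sqrt{L\mu}},\qquad
j_t^-=-j_r^-=\frac{r\dot\Psi_-}{\sqrt{L\mu}},
\end{align}
while $h_{rr}=O(1)$. Equation (\ref{psi4}) then yields the ``plus'' and ``cross'' modes,
\begin{align}
h_+-ih_\times=\frac1r\sum_{\ell m}(\Psi_++i\Psi_-)_{\ell m}\;{}_{-2}Y_{\ell m}. \label{strain}
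\end{align}

A bound equatorial geodesic excites the frequencies $\omega=m\Omega_\varphi+k\Omega_r$, with $k$ an integer. For real $\omega\ne0$, let $\Psi^{\rm in}\to e^{-i\omega r_*}$ at the horizon and $\Psi^{\rm up}\to e^{i\omega r_*}$ at infinity be homogeneous solutions. Their Wronskian $W=\Psi^{\rm in}\partial_{r_*}\Psi^{\rm up}-\Psi^{\rm up}\partial_{r_*}\Psi^{\rm in}$ is nonzero, because their conserved currents ${\rm Im}(\Psi^*\partial_{r_*}\Psi)$ have opposite signs. The retarded Green function is $\mathcal G=-\Psi^{\rm in}(r_<)\Psi^{\rm up}(r_>)/W$. The retarded solution tends to $Z^\infty e^{i\omega r_*}$ at infinity and to $Z^He^{-i\omega r_*}$ at the horizon, where
\begin{align}
Z^{\infty}=-\frac1W\int\Psi^{\rm in}\Sigma_\omega\,dr_*,\qquad Z^{H}=-\frac1W\int\Psi^{\rm up}\Sigma_\omega\,dr_* .
\end{align}

These integrals can be evaluated on the worldline. The interaction Lagrangian of the particle is
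\begin{align}
\mathcal I[h]=\frac{m_0}2\frac{h_{\mu\nu}\dot x_p^\mu\dot x_p^\nu}{\sqrt{-g_{\mu\nu}\dot x_p^\mu\dot x_p^\nu}} .
\end{align}
The term $S_\pm X_\pm$ in Eq.~(\ref{Lred}) is, up to total derivatives, the original coupling evaluated on the metric $h[\Psi]$ reconstructed with all $\tau$ set to zero. Denoting time averages by brackets, we therefore have
\begin{align}
\Big\langle\int\Sigma\,\Psi\,dr_*\Big\rangle=16\pi G\,\big\langle\mathcal I[h[\Psi]]\big\rangle \label{recip}
\end{align}
for each real harmonic. For a circular orbit of radius $r_0$ this gives
\begin{align}
Z_+^\infty=\frac{16\pi G\,\mathcal E_0}{W_+}\,\eta^{\rm in}(r_0)\,Y^*_{\ell m}\big(\tfrac\pi2,0\big),\qquad
Z_-^\infty=-\frac{16\pi GP_\varphi}{W_-r_0^2}\,j_t^{-\,\rm in}(r_0)\,\partial_\theta Y^*_{\ell m}\big(\tfrac\pi2,0\big), \label{circ}
\end{align}
where $\eta^{\rm in}$ and $j_t^{-\,\rm in}$ are built from $\Psi_\pm^{\rm in}$. The factors $\mathcal E_0$ and $P_\varphi$ are the effective sources used in the factorized waveform of Ref.~\cite{DIN}.

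As a check, take $A=D=1$ and $\omega r_0\ll1$, with $\Psi^{\rm in}$ the regular solution proportional to $r j_\ell(\omega r)$. Equation (\ref{circ}) gives the Newtonian amplitudes
\begin{align}
|Z_{22}^\infty|=8\sqrt{\pi/5}\,Gm_0(\Omega_\varphi r_0)^2,\qquad
|Z^\infty_{21}|=\tfrac83\sqrt{\pi/5}\,Gm_0(\Omega_\varphi r_0)^3 .
\end{align}

\subsection{Radiation-reaction force and rate of energy loss}

Following the usual prescription \cite{Rad}, the dissipative force is exerted by half the difference of the retarded and advanced fields. Since $V_\pm$ is real, this radiative field has the kernel $i\,{\rm Im}\,\mathcal G$. Each of its modes is a smooth homogeneous solution, so its metric $h^{\rm rad}$ is regular at the particle and follows from the source-free reconstruction. The forces in Eq.~(\ref{Ham}) are
\begin{align}
\mathcal F_i=\frac1\Gamma\Big(\frac{\partial}{\partial x^i}-\frac d{dt}\frac{\partial}{\partial\dot x^i}\Big)\mathcal I[h^{\rm rad}],\qquad x^i=(r,\varphi), \label{force}
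\end{align}
where $h^{\rm rad}$ is held fixed in the variation. This gives both components, for eccentric as well as circular orbits. The statements below hold mode by mode, and so for any truncation of the mode sum.

Total time derivatives average to zero. Hence Eq.~(\ref{force}) implies
\begin{align}
\langle\dot H_{\rm eff}\rangle=-\langle\partial_t\mathcal I\rangle,\qquad \langle\dot P_\varphi\rangle=\langle\partial_\varphi\mathcal I\rangle .
\end{align}
To evaluate these, multiply the radial form of Eq.~(\ref{wave}) by the complex conjugate of the retarded solution, integrate, and take the imaginary part. The potential drops out, and the boundary terms give
\begin{align}
\iint\Sigma_\omega^*\,({\rm Im}\,\mathcal G)\,\Sigma_\omega\,dr_*\,d\tilde r_*=\omega\big(|Z^\infty|^2+|Z^H|^2\big).
\end{align}
This is first obtained for smooth sources of compact support. It extends to the point particle because ${\rm Im}\,\mathcal G$ is smooth. Using Eq.~(\ref{recip}) with $\partial_t\to-i\omega$ and $\partial_\varphi\to im$, and converting to the time $T$, we find
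\begin{align}
\Big\langle\frac{dH}{dT}\Big\rangle&=-\frac1{16\pi G}\sum_{\pm}\sum_{\ell mk}\Big(\frac\omega\Gamma\Big)^2\big(|Z_\pm^\infty|^2+|Z_\pm^H|^2\big),\nonumber\\
\langle\mathcal F_\varphi\rangle&=-\frac1{16\pi G}\sum_{\pm}\sum_{\ell mk}\frac{m\omega}\Gamma\big(|Z_\pm^\infty|^2+|Z_\pm^H|^2\big). \label{balance}
\end{align}

Now regard the waveform (\ref{strain}) as a function of $T$, so that its frequencies are $\omega/\Gamma$. Its energy flux is
\begin{align}
\frac1{16\pi G}\oint r^2\big\langle(\partial_Th_+)^2+(\partial_Th_\times)^2\big\rangle
=\frac1{16\pi G}\sum_\pm\sum_{\ell mk}\Big(\frac\omega\Gamma\Big)^2|Z_\pm^\infty|^2 .
\end{align}
The terms mixing the two parities cancel because $\sum_m\Psi_{\pm,\ell m}Y_{\ell m}$ are real. Thus \emph{the energy removed by the force is the energy in the waveform plus that absorbed by the horizon}. None is left in the effective medium. The second line of Eq.~(\ref{balance}) is the corresponding law for angular momentum. For circular orbits it gives $\mathcal F_\varphi=(dH/dT)/(d\varphi/dT)$, the relation adopted in Refs.~\cite{BD,Jing1}, now including absorption.

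Finally, each harmonic and parity of a conserved $T^{\mu\nu}$ is separately conserved. We may therefore multiply its coupling by
\begin{align}
c_{\ell+\epsilon}=\Big(\frac{m_2}{M_0}\Big)^{\ell+\epsilon-1}+(-1)^{\ell+\epsilon}\Big(\frac{m_1}{M_0}\Big)^{\ell+\epsilon-1},
\end{align}
where $m_1\le m_2$ and $\epsilon=0$ or $1$ for even or odd parity. These are the factors that turn the Newtonian test-mass multipoles into those of the binary \cite{DIN}. All the results above continue to hold, with $Z\to c_{\ell+\epsilon}Z$, and the modes with odd $m$ then vanish for equal masses.

\section{Conclusions}

An equation for $\psi_4^B$ on the effective spacetime determines the radiation only after the response of the effective stress has been specified. We have shown that this response cannot be dropped from both the $\psi_4^B$ and $\psi_0^B$ equations in the Regge-Wheeler gauge, and we have supplied it with the action (\ref{action}).

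For arbitrary $A$ and $D$, the full linearized theory reduces to the two second-order equations (\ref{master}), which contain no unknown source and no free function. Their solutions give the whole metric perturbation, the Weyl scalar (\ref{psi4}) and the waveform (\ref{strain}). They have no growing modes under the conditions (\ref{pos}), which we verified for three families of effective metrics. The force (\ref{force}) comes from the same action and satisfies the balance laws (\ref{balance}). The Hamiltonian, the force and the waveform are thereby parts of one closed theory.

The rigid medium is a modelling choice, and its uniqueness was proved only within the class of Sec.~III\,C. The theory is exact at linear order in the test-mass limit. We do not claim that it reproduces the finite-$\nu$ PN corrections to the radiation of the real binary. The next steps are to match those corrections, to compare with numerical relativity, and to extend the construction to spinning binaries.

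\end{document}
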